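\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\BPn}{BPGL\langle n\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\colim}{colim}

\title{Split slice towers and algebraic slice spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Culver, Kong and Quigley that compare the effective slice, motivic Adams and $\rho$-Bockstein spectral sequences. The slice tower of a truncated Brown--Peterson spectrum or a connective Morava K-theory is a tensor product of $v_i$-adic towers, so it splits under any tensor functor that kills the $v_i$. Taking the functor to be motivic homology produces the comparison square, at every prime different from the characteristic. Taking it to be real realization matches the slice differentials with the $\rho$-Bockstein differentials.
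\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main theorems}

Motivic homotopy groups are usually computed with the effective slice spectral sequence (ESSS) or with the motivic Adams spectral sequence (mASS). Culver, Kong and Quigley \cite{CKQ21} placed the two in a square, and used it to show that over $\R$ the $\rho$-Bockstein spectral sequence ($\rho$-BSS) controls the slice differentials of several quotients of $MGL$. We reprove their four main theorems. The examples and the differentials will both come from one splitting lemma.

Write $f^n_q=f_{q(p^n-1)}$ for the type $n$ slice covers and $s^n_q=f^n_q/f^n_{q+1}$ for their layers. An effective spectrum $E$ is \emph{algebraically $n$-sliceable} if $f^n_{q+1}E\to f^n_qE$ is zero in mod $p$ motivic homology for all $q\geq0$.\footnote{The definition in \cite{CKQ21} is printed with $q\in\Z$. For $q<0$ these maps are identities, and the square and the examples there concern $q\geq0$.}

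\begin{thmx}[Comparison square]\label{A}
If $E$ is algebraically $n$-sliceable, there is a square of spectral sequences
\[
\begin{tikzcd}[column sep=small]
& \bigoplus_{q\geq0}\Ext^{***}(H_{**}s^n_qE)\arrow[dl,Rightarrow,"n\text{-aESSS}"']\arrow[dr,Rightarrow,"\text{mASS}"] & \\
\Ext^{***}(H_{**}E)\arrow[dr,Rightarrow,"\text{mASS}"'] & & \bigoplus_{q\geq0}\pi_{**}s^n_qE\arrow[dl,Rightarrow,"n\text{-ESSS}"]\\
& \pi_{**}E. &
\end{tikzcd}
\]
The algebraic slice spectral sequence $n$-aESSS converges strongly. The same holds for any tower over $E$ whose maps are zero in homology.
\end{thmx}

As in \cite{CKQ21}, a square consists of four spectral sequences with the indicated initial terms and abutments, the abutments in homotopy being suitably completed. It does not assert that the two routes give the same filtration.

\begin{thmx}\label{B}
Let $k$ be a perfect field of characteristic different from $p$, and let $n\geq1$.
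\begin{enumerate}
\item For $p=2$, $kgl$ is algebraically $1$-sliceable.
\item The connective Morava K-theory $k(n)$ is algebraically $n$-sliceable.
\item The truncated Brown--Peterson spectrum $\BPn$ is algebraically $n$-sliceable.
\item For $p=2$, Theorem \ref{A} applies to $kq$ with the very effective tower $\tilde f_{4q}kq$.
\end{enumerate}
In (1)--(3) the effective and very effective towers agree.
\end{thmx}

Part (3) is proved in \cite{CKQ21} in characteristic zero. Strong convergence in Theorem \ref{A} is proved there under a collapse hypothesis.

\begin{thmx}\label{C}
Let $k=\R$ and $p=2$. There are bijections between:
\begin{enumerate}
\item $\rho$-BSS $d_3$-differentials and ESSS $d_1$-differentials for $kgl$;
\item $\rho$-BSS $d_{2^{n+1}-1}$-differentials and $n$-ESSS $d_1$-differentials for $k(n)$;
\item $\rho$-BSS $d_{2^{i+1}-1}$-differentials and ESSS $d_{2^i-1}$-differentials for $\BPn$, for each $1\leq i\leq n$.
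\end{enumerate}
The bijections preserve the names of sources and targets, and there are no other slice differentials. Thus the $\rho$-BSS determines the ESSS.
\end{thmx}

\begin{thmx}\label{D}
In the Hill--Hopkins--Ravenel slice spectral sequence:
\begin{enumerate}
\item the differentials for $k\R$ are generated under the Leibniz rule by
\[
d_3(\tau^2)=\rho^3\bar v_1\qquad\text{and}\qquad d_3\Big(\frac{\gamma}{\rho^3\tau^2}\Big)=\frac{\gamma}{\tau^4}\bar v_1;
\]
\item there is a nonzero differential $d_{2^{i+1}-1}(\tau^{2^i})=\rho^{2^{i+1}-1}\bar v_i$ for $k\R(n)$ when $i=n$, and for $BP\R\langle n\rangle$ when $1\leq i\leq n$.\footnote{This is the exponent of $\tau$ in \cite[Sec.~5]{CKQ21}. The exponent $2^{i+1}$ in the introduction of the arXiv version is a misprint.}
\end{enumerate}
\end{thmx}

Here is the idea. The slice tower of $\BPn$ is a tensor product of $v_i$-adic towers. Once $v_i$ is made zero, the $v_i$-adic tower falls apart into the unit and intervals of length $p^i-1$. Motivic homology kills every $v_i$, and the bound on the lengths is Theorem \ref{B}. Real realization also kills every $v_i$, and the split tower is then the Koszul complex that computes the $\rho$-BSS. This is Theorem \ref{C}.

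The original proof of Theorem \ref{B}(3) computes a homological slice spectral sequence by degree arguments, deduces sliceability from its collapse, and applies base change. The original proof of Theorem \ref{C} uses two squares of spectral sequences, Hill's calculation \cite{Hil11}, the collapse of several Adams spectral sequences, the Leibniz rule, and an induction on $n$ that separates ``long'' from ``fringe'' differentials. We need none of these steps. We do use one general result that \cite{CKQ21} does not: real realization is the same as inverting $\rho$ \cite{Bac18}.

Several ingredients have earlier sources. The description of slice towers by monomials is due to Spitzweck \cite{Spi10} and Levine--Tripathi \cite{LT15}. The vanishing of $v_n$ in homology is how \cite{CKQ21} treats $kgl$ and $k(n)$, and our lemma extends that observation to several variables. Slice towers smashed with homology theories are also studied in \cite{CHR}. Forcing slice differentials through geometric fixed points is the method of \cite[Thm.~9.9]{HHR16}. The last step of our proof of Theorem \ref{C} is a motivic case of the recovery theorem of Meier--Shi--Zeng \cite{MSZ}. It is applied to quotients of $BP\R$ in \cite{BHLSZ}, where the localized differentials are imported from \cite{HHR16}; here they are read off from the splitting. The formulas for the differentials are not new: see \cite{Dug05,Hea19,Hil11,HK01,Kyl19,Yag05}.

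\subsection{Organization}

Section \ref{S2} describes the slice towers and proves the splitting lemma. Section \ref{S3} proves Theorems \ref{A} and \ref{B}. Sections \ref{S4} and \ref{S5} prove Theorems \ref{C} and \ref{D}.

\subsection{Conventions}
\begin{enumerate}
\item $k$ is a perfect field of characteristic different from the prime $p$. We work $p$-locally in the $\infty$-category $\SH(k)$, with unit $\Sph$, and write $\Sigma_T^q=\Sigma^{2q,q}$.
\item $H$ is the mod $p$ motivic Eilenberg--MacLane spectrum, $\M=\pi_{**}H$, and $A$ is the motivic Steenrod algebra. We write $\Ext(N)$ for $\Ext_{A^\vee}(\M,N)$.
\item Towers are $(p,\eta)$-completed termwise before taking homotopy groups. This does not change their $H$-homology. For $MGL$-modules it does not change the real realization either, since $2$ and $\eta$ realize to zero in $MO$.
\end{enumerate}

\section{Motivic slice towers}\label{S2}

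\subsection{Towers and their spectral sequences}

A \emph{tower} in a presentably symmetric monoidal stable $\infty$-category is a diagram $X$ of maps $X^{q+1}\to X^q$, $q\in\Z$, with cofibers $\gr^qX$. Up to equivalence it is determined by its terms and the homotopy classes of these maps. Towers have the Day tensor product
\[
(X\otimes Y)^q=\colim_{i+j\geq q}X^i\otimes Y^j,
\]
for which $\gr$ is symmetric monoidal \cite{GP18}. The natural map of towers $t^d\colon X^{\bullet+d}\to X^\bullet$ satisfies $t^d_{X\otimes Y}=t^d_X\otimes\mathrm{id}_Y$. For an object $Z$ and an interval $U\subset\Z$, let $Z_U$ be the tower that is constantly $Z$ on $U$ and zero elsewhere. The unit of $\otimes$ in $\SH(k)$ is $\Sph_{(-\infty,0]}$.

Recall that $f_qE\to E$ is the universal map from a $q$-effective spectrum, and $\tilde f_qE\to E$ is its very effective analogue \cite{SO12}. The ESSS and the $n$-ESSS are the homotopy spectral sequences of $f_\bullet E$ and $f^n_\bullet E$. They abut to the homotopy of the slice completion. The mASS starts from $\Ext(H_{**}E)$ and abuts to the homotopy of the $H$-nilpotent completion \cite{DI10}.

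\subsection{Quotients of $MGL$}

Write the $p$-local Lazard ring as $\Z_{(p)}[x_1,x_2,\dots]$, with $x_j$ acting on $MGL$ in degree $(2j,j)$. Put $w_i=p^i-1$ and $v_i=x_{w_i}$. As usual, the $v_i$ are chosen in the ideal generated by the coefficients of the $p$-series; Hazewinkel's generators qualify. Following \cite{LT15}, we consider
\begin{align*}
E&=\BPn=MGL/(x_j: j\neq w_1,\dots,w_n), & S&=\{1,\dots,n\}, & \Lambda&=\Z_{(p)},\\
E&=k(n)=MGL/(p,\ x_j: j\neq w_n), & S&=\{n\}, & \Lambda&=\F_p.
\end{align*}
At $p=2$ we have $kgl\simeq BPGL\langle1\rangle$ for suitable generators \cite{Spi10}. These spectra are very effective because $MGL$ is \cite{SO12}. The Hopkins--Morel--Hoyois equivalence $MGL/(x_1,x_2,\dots)\simeq H\Z_{(p)}$ \cite{Hoy15} gives $E/(v_i:i\in S)\simeq H\Lambda$.

For $v\in\pi_{2w,w}MGL$ with $w\geq1$, let $T(v)$ be the following tower of $MGL$-modules. It is $MGL$ for $q\leq0$ and $\Sigma_T^{jw}MGL$ for $(j-1)w<q\leq jw$, $j\geq1$. Its maps are identities within these ranges and multiplication by $v$ between them. Its nonzero layers are $\gr^{jw}T(v)=\Sigma_T^{jw}MGL/v$ for $j\geq0$. For a monomial $v^\alpha=\prod v_i^{\alpha_i}$ put $|\alpha|=\sum\alpha_iw_i$.

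\begin{prop}[cf.\ \cite{LT15,Spi10}]\label{tower}
With tensor products over $MGL$,
\[
\tilde f_\bullet E\simeq f_\bullet E\simeq E\otimes\bigotimes_{i\in S}T(v_i),
\qquad
s_qE\simeq\bigoplus_{|\alpha|=q}\Sigma_T^qH\Lambda\cdot v^\alpha .
\]
\end{prop}

\begin{proof}
Let $F$ be the tensor product. Its layers are as stated because $\gr$ is monoidal, and $F^q=E$ for $q\leq0$. The term $F^q$ is a colimit of spectra $\Sigma_T^mE$ with $m\geq q$, so it is very $q$-effective. The cofiber $E/F^q$ is a finite extension of spectra $\Sigma_T^mH\Lambda$ with $m<q$. Motivic cohomology vanishes in negative weights, so $E/F^q$ receives no nonzero maps from $q$-effective spectra. Hence $F^q\to E$ has the universal property of both covers.
\end{proof}

\subsection{The splitting lemma}

When $v=0$ the tower $T(v)$ splits: it is $MGL\wedge J_w$, where
\[
J_w=\Sph_{(-\infty,0]}\ \oplus\ \bigoplus_{j\geq1}\big(\Sigma_T^{jw}\Sph\big)_{((j-1)w,\,jw]}.
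\]
Put $J=\bigotimes_{i\in S}J_{w_i}$.

\begin{lem}[Splitting]\label{split}
Let $\Phi$ be a symmetric monoidal colimit-preserving functor on $\SH(k)$ such that $\Phi(v_i)\colon\Phi(S^{2w_i,w_i})\to\Phi(MGL)$ is null for all $i\in S$. Then there is an equivalence of towers
\[
\Phi(f_\bullet E)\simeq\Phi(E)\otimes\Phi(J)
\]
that respects the decomposition of the layers by the exponent $\alpha$.
\end{lem}

\begin{proof}
The towers $\Phi T(v_i)$ and $\Phi(MGL\wedge J_{w_i})$ of $\Phi(MGL)$-modules have the same terms and homotopic maps, so they are equivalent. Tensor these equivalences with each other and with $\Phi(E)$ over $\Phi(MGL)$, and apply Proposition \ref{tower}.
\end{proof}

We use two such functors. To check the hypothesis it suffices to see that the $p$-series becomes zero.

The first is $H\wedge-$, with values in $H$-modules. The ring $H\wedge MGL$ has an orientation from each factor. So the formal group law of $MGL$ becomes isomorphic to the additive law over an $\F_p$-algebra, and its $p$-series vanishes.

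The second, for $k=\R$ and $p=2$, is real realization $\re_\R\colon\SH(\R)\to\SH$, induced by $X\mapsto X(\R)$. It sends $S^{s,u}$ to $S^{s-u}$ and $MGL$ to $MO$. The $2$-series becomes the Euler class of the square of a real line bundle, which is zero because that square is trivial.

\section{The comparison square and its examples}\label{S3}

\subsection{The algebraic slice spectral sequence}

\begin{proof}[Proof of Theorem \ref{A}]
Three sides of the square exist for every tower over $E$, so we only need the fourth. Let $E=X^0\leftarrow X^1\leftarrow\cdots$ be a tower whose maps are zero in homology, and put $N^q=H_{**}\Sigma^{q,0}\gr^qX$. The short exact sequences
\[
0\to H_{**}\Sigma^{q,0}X^q\to N^q\to H_{**}\Sigma^{q+1,0}X^{q+1}\to0
\]
splice to a resolution $H_{**}E\to N^0\to N^1\to\cdots$ by comodules. The cobar construction is exact because $A^\vee$ is free over $\M$. Applying it to $N^\bullet$ therefore gives a first-quadrant double complex whose total cohomology is $\Ext(H_{**}E)$. Filtering by $q$ gives
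\[
E_1^{q,s,t,u}=\Ext^{s,t,u}(H_{**}\gr^qX)\ \Longrightarrow\ \Ext^{s+q,t+q,u}(H_{**}E).
\]
The filtration is finite in each total degree, so convergence is strong. The exact couple consists of the long exact Ext sequences of the short exact sequences above, so this is the spectral sequence of \cite{CKQ21}.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{B}]
Let $E$ be $\BPn$ or $k(n)$, and let $d=p^n-1$. For (1)--(3) we show that $H\wedge f_{q+d}E\to H\wedge f_qE$ is null for every $q\geq0$. By Lemma \ref{split} it suffices to show that $J^{q+d}\to J^q$ is null.

Expand $J=\bigotimes J_{w_i}$ as a direct sum. One summand is the unit, which is zero in position $q+d>0$. Every other summand has a tensor factor $X=Z_{(a,b]}$ with $b-a\leq d$. The tower $X^{\bullet+d}$ is zero above position $a$, so maps out of it are determined by their restriction to positions $\leq a$. There $X$ is zero. Hence $t^d_X$ is null, and so is $t^d_{X\otimes Y}=t^d_X\otimes\mathrm{id}$ for every $Y$. This proves (1)--(3).

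For (4), the $(8,4)$-periodicity of $KQ$ identifies $\tilde f_{4q+4}kq\to\tilde f_{4q}kq$ with a suspension of $\tilde f_4kq\to kq$. Consider
\[
\tilde f_4kq\to kq\to kq/\eta\simeq kgl\to s_0kgl,
\]
where the equivalence is the Wood sequence of \cite{ARO20}. The composite is null because its source is $1$-effective. The second map is injective on $H_{**}$ because $\eta$ acts as zero on $H$, and the third is injective on $H_{**}$ by (1). So the first map is zero on $H_{**}$.
\end{proof}

\section{Bockstein and slice differentials}\label{S4}

Let $k=\R$ and $p=2$, and let $E$ be $\BPn$ or $k(n)$. Put $I=\{0,\dots,n\}$ in the first case and $I=\{n\}$ in the second. We have
\[
\M=\F_2[\tau,\rho],\qquad \pi_{**}H\Z_2=\Z_2[\tau^2,\rho]/(2\rho),\qquad |\tau|=(0,-1),\quad|\rho|=(-1,-1).
\]
By Proposition \ref{tower}, the slice $E_1$-page is $\pi_{**}H\Z_2[v_1,\dots,v_n]$ or $\M[v_n]$. We will see that the Bockstein $E_1$-page is $\M[v_i:i\in I]$. Let $a_i$ denote the coefficient of $2^i$ in the binary expansion of $a$.

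\begin{defin}
For $i\in I$, a monomial $m=\tau^a\rho^bv^\alpha$ is an \emph{$i$-source} if $a_i=1$, and $a_j=\alpha_j=0$ for all $j\in I$ with $j<i$. Its \emph{target} is
\[
m'=\tau^{a-2^i}\rho^{b+2^{i+1}-1}v_iv^\alpha .
\]
\end{defin}

\begin{thm}\label{diff}
\begin{enumerate}
\item The differentials of the $\rho$-BSS for $E$ are exactly $d_{2^{i+1}-1}(m)=m'$, for $i\in I$ and $m$ an $i$-source.
\item The differentials of the ESSS for $E$ are exactly $d_{2^i-1}(m)=m'$, for $i\in S$ and $m$ an $i$-source.
\end{enumerate}
Here ``exactly'' means that the listed differentials are nonzero, and that all other monomials and all multiples of $2$ are permanent cycles.
\end{thm}

Theorem \ref{C} follows at once. Indeed, for $i\in S$ the two lists have the same sources and targets. Also $kgl\simeq BPGL\langle1\rangle$, and the slices of $k(n)$ lie at multiples of $2^n-1$, so its $d_{2^n-1}$ is the $d_1$ of the $n$-ESSS.

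\subsection{The $\rho$-Bockstein spectral sequence}

The $\rho$-BSS is the Bockstein spectral sequence for multiplication by $\rho$ on $\Ext_A(H^{**}E,\M)$. We use the standard description of $A$ \cite{Voe03}, and the isomorphism $H^{**}E\cong A/\sum_{i\in I}AQ_i$ \cite[Sec.~6]{Hoy15}.

\begin{proof}[Proof of Theorem \ref{diff}(1)]
The Milnor operations $Q_i$, $i\in I$, generate an exterior $\F_2$-algebra $\mathcal E$, over which $A$ is a free right module. (Modulo $(\tau,\rho)$ this is the Milnor--Moore theorem, and a basis lifts because $A$ is free over $\M$.) Hence $\Ext_A(H^{**}E,-)=\Ext_{\mathcal E}(\F_2,-)$, and the $\rho$-BSS comes from the $\rho$-adic filtration of the Koszul complex
\[
K=\M[v_i:i\in I],\qquad d=\sum_{i\in I}v_iQ_i.
\]
The $Q_i$ are $\rho$-linear, and $Q_i(\tau^a)$ is the coefficient of $\tau_i$ in $\eta_R(\tau^a)=(\tau+\rho\tau_0)^a$. Modulo the $\xi_j$ we have $\tau_j^2=\rho\tau_{j+1}$. So $\tau_0^c$ contributes only for $c=2^i$, when it equals $\rho^{2^i-1}\tau_i$. Since $\binom a{2^i}\equiv a_i$ mod $2$, we get
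\begin{equation}\label{K}
d(\tau^a\rho^bv^\alpha)=\sum_{i\in I}a_i\,\tau^{a-2^i}\rho^{b+2^{i+1}-1}v_iv^\alpha .
\end{equation}

If $m=\tau^av^\alpha$ is an $i$-source, then $dm=\rho^{2^{i+1}-1}z_m$, where $z_m$ is a cycle congruent to $\tau^{a-2^i}v_iv^\alpha$ modulo $\rho$. Now take any monomial $\tau^av^\alpha$, and look for the least $i\in I$ with $(a_i,\alpha_i)\neq(0,0)$. If there is none, the monomial is a cycle; call it \emph{inert}. If $a_i=1$, it is an $i$-source. If $a_i=0$, it is the reduction of exactly one $z_m$. As $K$ is finite in each tridegree, the inert monomials, the sources $m$ and the cycles $z_m$ form an $\F_2[\rho]$-basis of $K$. In this basis the only nonzero values of $d$ are $dm=\rho^{2^{i+1}-1}z_m$, which proves (1).
\end{proof}

\subsection{The slice spectral sequence over $\R$}

Bachmann's theorem \cite[Thm.~35, Prop.~36]{Bac18} says that real realization induces an equivalence $\SH(\R)[\rho^{-1}]\simeq\SH$. In particular,
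\[
\big(\pi_{**}X[\rho^{-1}]\big)_{s,u}\cong\pi_{s-u}\re_\R X.
\]
Thus $\pi_*\re_\R H\Lambda$ is $\F_2[\tau^2]$ or $\F_2[\tau]$, with $\tau$ in degree $1$. Moreover, the $\rho$-inverted ESSS is the spectral sequence of $\re_\R(f_\bullet E)$ with $\rho^{\pm1}$ adjoined.

Let $\bar K\subset K$ be the subcomplex spanned by the monomials of the slice $E_1$-page. These are the monomials with $a_0=\alpha_0=0$ for $\BPn$, and all monomials for $k(n)$. Filter $\bar K$ by $|\alpha|$.

\begin{lem}\label{loc}
The $\rho$-inverted ESSS is the spectral sequence of $\bar K[\rho^{-1}]$, by an isomorphism that preserves the names of monomials.
\end{lem}

\begin{proof}
We may set $\rho=1$. By Lemma \ref{split}, $\re_\R(f_\bullet E)\simeq\re_\R E\wedge\re_\R J$. The spectrum $\re_\R E$ is an $MO$-module, so by Thom's theorem it is $Y\otimes H\F_2$ for a graded vector space $Y$.

The tower $H\F_2\wedge\re_\R J_{w_i}$ is represented by the filtered chain complex $P_i$ with basis $v_i^j,\ \sigma_iv_i^j$ $(j\geq0)$, both in filtration $jw_i$, where
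\[
\deg v_i=2^i-1,\qquad\deg\sigma_i=2^i,\qquad d(\sigma_iv_i^j)=v_i^{j+1}.
\]
Indeed, the $q$-th stage of $P_i$ has homology $\F_2\{v_i^j\}$ for the least $j\geq0$ with $jw_i\geq q$. So our spectral sequence is that of the filtered complex $Y\otimes\bigotimes_{i\in S}P_i$.

It remains to identify the names. For each $\alpha$, the two descriptions of the corresponding summand of the $E_1$-page give
\[
Y\otimes\bigotimes_{i\in S}\F_2\{1,\sigma_i\}\cdot v^\alpha\ \cong\ \pi_*\re_\R H\Lambda\cdot v^\alpha .
\]
The Poincar\'e series of $\pi_*\re_\R H\Lambda$ is $\prod(1+z^{2^i})$, taken over $i\geq1$ for $\BPn$ and over $i\geq0$ for $k(n)$. Dividing by $\prod_{i\in S}(1+z^{2^i})$, we find that $Y$ has one basis element $y_c$ in each degree $c\geq0$ with $c_i=0$ for all $i\in I$, and no others. Both sides above have dimension at most one in each degree. Therefore, for $U\subseteq S$,
\[
y_c\prod_{i\in U}\sigma_i\cdot v^\alpha\quad\text{corresponds to}\quad\tau^av^\alpha,\qquad a=c+\sum_{i\in U}2^i.
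\]
The differential of $Y\otimes\bigotimes P_i$ is now \eqref{K} with $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}(2)]
A monomial in stem $s$ and slice $q=|\alpha|$ has $b=2q-s$. So in each stem the filtrations of $\bar K$ by $|\alpha|$ and by $b$ agree up to reindexing, and a slice differential $d_r$ raises $b$ by $2r+1$. The basis of $K$ found above contains a basis of $\bar K$. By Lemma \ref{loc}, statement (2) therefore holds for the $\rho$-inverted ESSS, with $b$ ranging over $\Z$.

Grade the ESSS by $b=2q-s$, and let $\varphi_r\colon E_r\to E_r[\rho^{-1}]$ be the localization map. We claim that $\varphi_r$ is surjective for $b\geq0$ and injective for $b\geq2r-1$. For $r=1$ this is clear from the coefficient rings. Assume it for $r$. A localized $d_r$-cycle with $b\geq0$ lifts to a class $x$, and $d_rx=0$ because it lies in the range of injectivity. If a $d_r$-cycle $x$ with $b\geq2r+1$ becomes a boundary, then the source of that boundary has $b\geq0$ and lifts to a class $y$, and $x=d_ry$ by injectivity. This proves the claim for $r+1$.

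The ESSS is concentrated in $b\geq0$, so the target of every $d_r$ has $b\geq2r+1$, where $\varphi_r$ is injective. Thus $d_rx=y$ if and only if $d_r\varphi_r(x)=\varphi_r(y)$. By induction on $r$, the slice differentials are exactly the localized ones whose source has $b\geq0$. Multiples of $2$ localize to zero, so they are permanent cycles.
\end{proof}

\section{Consequences in $C_2$-equivariant homotopy theory}\label{S5}

The spectra $k\R$, $k\R(n)$ and $BP\R\langle n\rangle$ are the $C_2$-equivariant Betti realizations of $kgl$, $k(n)$ and $\BPn$. Heard \cite[Thms.~5.15--5.16]{Hea19} shows that for these spectra realization carries the effective slice tower to the Hill--Hopkins--Ravenel slice tower, with indices doubled. The induced map of spectral sequences takes $d_r$ to $d_{2r+1}$ and $v_i$ to $\bar v_i$.

\begin{proof}[Proof of Theorem \ref{D}]
Realize the differential of Theorem \ref{diff}(2) on the $i$-source $\tau^{2^i}$. Its target remains nonzero, because it is nonzero after real realization, which is equivariant realization followed by geometric fixed points. This proves (2) and gives the first differential in (1).

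The slice spectral sequence of $k\R$ is multiplicative and starts from $\pi^{C_2}_{**}H\underline{\Z}[\bar v_1]$, with $\rho$ and $\bar v_1$ permanent cycles. Besides the motivic classes, $\pi^{C_2}_{**}H\underline{\Z}$ has a torsion-free cyclic group in degree $(0,2j)$ and a class $\theta_{b,j}=\gamma/(\rho^b\tau^{2j})$ of order two in degree $(b,b+2j+1)$, for all $j\geq1$ and $b\geq0$ \cite{Dug05}. Multiplication by $\rho$ and $\tau^2$ lowers $b$ and $j$, respectively, and gives zero when an index leaves its range.

For degree reasons, $d_3$ vanishes on these cyclic groups and on $\theta_{b,j}$ with $b<3$. For $b\geq3$, the Leibniz rule applied to $\tau^{2j}\theta_{b,j}=0$ gives $\tau^{2j}d_3\theta_{b,j}=j\,\theta_{b-3,1}\bar v_1$. Hence
\[
d_3\theta_{b,j}=j\,\theta_{b-3,j+1}\bar v_1 ,
\]
which includes the second differential in (1).

After $d_3$, the remaining classes $x\bar v_1^q$ with $q\geq1$ have $x$ in a stem between $-2$ and $2$, and $\bar v_1$ acts injectively on them. A longer differential lowers the stem of $x$ by at least $5$, so none starts at $q\geq1$. By $\bar v_1$-linearity, none starts at $q=0$ either.
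\end{proof}

\end{document}
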